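\documentclass[a4paper,12pt]{amsart}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\uhp}{{\mathbb H}}
\newcommand{\Gauss}{{}_2F_1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[A short proof of universal convexity]
{A short proof of universal convexity of shifted hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sugawa, Wang and Wu proved that $f(z)=z\,\Gauss(a,b;c;z)$ is universally convex
in two regions of the parameters. We give one short proof which covers both
regions, and in fact all $0<a\le b\le 1$ and $c\ge 1+a+b-ab$.
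Euler's integral shows that $\arg f'$ is bounded, the hypergeometric equation
shows that it is monotone along the branch cut, and the maximum principle
then yields convexity.
We also shorten the proofs of their two theorems on the image of the unit disk.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $a,b,c$ be positive numbers, and write $(a)_n=\Gamma(a+n)/\Gamma(a)$.
The Gaussian hypergeometric function
$$
F(z)=\Gauss(a,b;c;z)=\sum_{n=0}^\infty\frac{(a)_n(b)_n}{(c)_n\,n!}z^n
$$
extends analytically from the unit disk $\D$ to the slit plane
$\Lambda=\C\setminus[1,+\infty)$. Throughout, $f(z)=zF(z)$ is the
\emph{shifted} hypergeometric function.
This note gives new proofs of the three theorems on $f$ obtained by Sugawa, Wang and
Wu \cite{SWW}. Our principal concern is the last of them, on universal convexity.

The first two theorems answer a question of Ponnusamy and Vuorinen \cite{PV},
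who asked whether $f(\D)$ lies in a domain resembling a sector when $c<a+b$.
For $\delta=a+b-c\in(0,1)$, put
$$
A=\frac{\Gamma(c)\Gamma(\delta)}{\Gamma(a)\Gamma(b)},\qquad
B=\frac{\Gamma(c)\Gamma(-\delta)}{\Gamma(c-a)\Gamma(c-b)},
$$
where $B=0$ if $c=a$ or $c=b$. Let $S(\delta)=\{w:|\arg w|<\pi\delta/2\}$,
and let $S_\varepsilon(\delta)$ be its open $\varepsilon$-neighbourhood.

\begin{thm}[{\cite[Thm.~1.2]{SWW}}]\label{thm:range}
Let $\delta\in(0,1)$ and $\varepsilon=|B|+2^{1-\delta}A$.
Then $f$ maps $\D$ into $S_\varepsilon(\delta)$, and $zF(z^2)$ maps $\D$ into
$S_\varepsilon(\delta)\cup[-S_\varepsilon(\delta)]$.
\end{thm}

\begin{thm}[{\cite[Thm.~1.3]{SWW}}]\label{thm:sector}
Let $\delta\in(0,1)$, and assume that $f$ maps $\D$ univalently onto a convex domain.
Then $f(\D)\subset S:=B+S(\delta)$, and both sides of $S$ are asymptotic to
the boundary of $f(\D)$. The sector $S$ is optimal: it lies in every sector
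of opening at most $\pi\delta$ which contains $f(\D)$.
\end{thm}

The third theorem involves a notion due to Ruscheweyh, Salinas and Sugawa \cite{RSS}.

\begin{defn}
An analytic function on $\Lambda$ is \emph{universally convex} if each disk or
half-plane $\Omega$ with $0\in\Omega\subset\Lambda$ is mapped univalently onto a convex domain.
\end{defn}

For $a\le b=1$ and $c\ge2$, universal convexity of $f$ follows from
\cite[Thm.~1.8]{RSS}. Sugawa, Wang and Wu went beyond $b=1$.

\begin{Thm}[{\cite[Thm.~1.4]{SWW}}]\label{Thm:SWW}
For $0<a\le b\le c$, the function $f$ is universally convex in each of the cases
\begin{enumerate}
\item[(I)] $a<1$, $a+b\ge1$ and $1+a+b-ab\le c\le2$;
\item[(II)] $b\le1$ and $c\ge2$.
\end{enumerate}
\end{Thm}

Their proof uses a different formula for $f''/f'$ in each case.
It relies on the analytic characterization of universal convexity in \cite{RSS},
on K\"ustner's representation of ratios of contiguous functions \cite{Kus},
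on two results about generating functions of moment sequences \cite{LP,Wang},
and on the asymptotics of several ratios at $1$ and $\infty$.
We prove the following without any of these.

\begin{thm}\label{thm:convex}
Let $0<a\le b\le1$ and $c\ge1+a+b-ab$. Then $f$ is universally convex.
Moreover, $f'$ has no zeros in $\Lambda$, and on every disk $|z-z_0|<r$ contained in $\Lambda$,
\begin{equation}\label{eq:order}
\Re\left(1+(z-z_0)\frac{f''(z)}{f'(z)}\right)\ge1-\frac a2.
\end{equation}
\end{thm}

This contains Theorem \ref{Thm:SWW}, because $1+a+b-ab=2-(1-a)(1-b)$.
Indeed, (I) forces $b\le1$, while (II) gives $c\ge2\ge1+a+b-ab$.
The remaining range, where $a+b<1$ and $c<2$, appears to be new.
When $b<1$, the bound on $c$ cannot be lowered (Remark \ref{rem:sharp}).

Our method is to study $\arg f'$, which is bounded, in place of $f''/f'$.
No information about the points $1$ and $\infty$ is then needed.
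Several ingredients have earlier sources.
Lemma \ref{lem:arg} is a case of the classical exponential representation of
Pick functions \cite{AD}. For its role in universal starlikeness and convexity, see
\cite{RSS}, the papers of Bakan, Ruscheweyh and Salinas \cite{BRS15,BRS20},
and \cite[Lem.~2.1]{He}.
The comparison of two densities with monotone ratio in Lemma \ref{lem:Euler}
is a Chebyshev-type argument, akin to a criterion for quotients in \cite{RSS}.
Boundary values on the cut were used by Dyachenko and Karp \cite{DK} to represent
ratios of hypergeometric functions, and by Sugawa and Wang \cite{SW}, together with a
Phragm\'en--Lindel\"of principle, to study $F$ itself.
Equation \eqref{eq:ode} below is equivalent to a formula of Wang \cite{Wang}
which is also the starting point in \cite{SWW}.

\section{Some lemmas}

We use only textbook facts about $F$ (see \cite[Ch.~15]{AS}).
It satisfies the equation
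\begin{equation}\label{eq:hde}
z(1-z)F''+[c-(a+b+1)z]F'-abF=0.
\end{equation}
Hence its restriction to the upper half-plane $\uhp$ continues analytically
across $(1,+\infty)$. Values of $F$, $f$ and their derivatives at $x>1$ always refer to
this continuation. For $c>b$ and $z\in\Lambda$, Euler's integral reads
\begin{equation}\label{eq:Euler}
F(z)=\int_0^1(1-tz)^{-a}\rho(t)\,dt,\qquad
\rho(t)=\frac{\Gamma(c)\,t^{b-1}(1-t)^{c-b-1}}{\Gamma(b)\Gamma(c-b)}.
\end{equation}

The first lemma serves only for Theorems \ref{thm:range} and \ref{thm:sector}.
In \cite{SWW} its conclusions are derived from the signs of the Taylor coefficients of $R$
and a connection formula. Here they come from one integration.

\begin{lem}\label{lem:R}
Let $\delta\in(0,1)$ and $R(z)=F(z)-A(1-z)^{-\delta}$.
On $\overline\D\setminus\{1\}$ we have $|R(z)|\le|B|$, and $R(z)\to B$ as $z\to1$.
\end{lem}

\begin{proof}
Recall Euler's transformation
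$$
\Gauss(\alpha,\beta;\gamma;z)=(1-z)^{\gamma-\alpha-\beta}\,\Gauss(\gamma-\alpha,\gamma-\beta;\gamma;z).
$$
Recall also Gauss's theorem: for $\gamma>\alpha+\beta$ the series converges absolutely at $1$, with sum
$\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)/[\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)]$.
Thus $G(z)=(1-z)^\delta F(z)=\Gauss(c-a,c-b;c;z)$ is continuous on $\overline\D$, and $G(1)=A$.
Differentiating the series and using the same two facts, we get
$$
G'(z)=\frac{(c-a)(c-b)}{c}(1-z)^{\delta-1}\,\Gauss(a,b;c+1;z)
=-\delta B(1-z)^{\delta-1}H(z),
$$
where $H(z)=\Gauss(a,b;c+1;z)/\Gauss(a,b;c+1;1)$.
Integration along the segment from $1$ to $z$ gives
$$
R(z)=\frac{G(z)-A}{(1-z)^\delta}=B\int_0^1\delta s^{\delta-1}H(1-s+sz)\,ds.
$$
The Taylor coefficients of $H$ are positive and have sum $1$, so both claims follow.
\end{proof}

The next two lemmas are used for Theorem \ref{thm:convex}.

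\begin{lem}\label{lem:arg}
Let $0<a<1$. Let $h$ be analytic on $\Lambda$ and positive on $(-\infty,1)$, with $h(0)=1$,
and let it map $\uhp$ into the sector $0<\arg w<\pi a$.
Suppose that for every $x>1$ the limit
$\theta(x)=\lim_{\uhp\ni z\to x}\arg h(z)$ exists, and that $\theta$ is continuous and non-decreasing.
Then $h$ has no zeros, and
$$
\Re\frac{(z-z_0)h'(z)}{h(z)}\ge-\frac a2
$$
on every disk $|z-z_0|<r$ contained in $\Lambda$.
\end{lem}

\begin{proof}
Let $\nu$ be the positive measure on $[1,+\infty)$ with $\nu([1,x])=\theta(x)/\pi$ for $x>1$.
Its mass is at most $a$, and it has no atom except possibly at $1$. Put
$$
L(z)=-\int_{[1,+\infty)}\log\left(1-\frac zs\right)d\nu(s),\qquad z\in\Lambda.
$$
For $z\in\uhp$, the angle $-\arg(1-z/s)$ lies in $(0,\pi)$.
As $z$ tends to a real point $x$, this angle tends to $\pi$ if $s<x$, and to $0$ if $s>x$.
By bounded convergence, $\Im L$ has the boundary value $0$ at $x<1$ and $\theta(x)$ at $x>1$.

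So the bounded harmonic function $\arg h-\Im L$ on $\uhp$ tends to $0$ at every boundary
point other than $1$ and $\infty$. By Lindel\"of's maximum principle,
which allows finitely many exceptional boundary points for a bounded function
\cite[Ch.~I, \S1]{GM}, it vanishes identically.
Since $h(0)=1$ and $L(0)=0$, we obtain $h=e^L$ on $\Lambda$. Therefore
$$
\frac{(z-z_0)h'(z)}{h(z)}=\int_{[1,+\infty)}\frac{z-z_0}{s-z}\,d\nu(s).
$$
The integrand is $w/(1-w)$ with $w=(z-z_0)/(s-z_0)$.
The point $s$ is not in the disk, so $|w|<1$ and $\Re[w/(1-w)]>-1/2$.
\end{proof}

\begin{lem}\label{lem:Euler}
Let $0<a<1$, $0<b\le1$ and $c>b+1$.
Then $f'$ is positive on $(-\infty,1)$ and maps $\uhp$ into the sector $0<\arg w<\pi a$.
Furthermore,
$$
\Im\big[f'(x)\overline{F(x)}\,\big]>0\qquad(x>1).
$$
\end{lem}

\begin{proof}
We have $\partial_z[z(1-tz)^{-a}]=\partial_t[t(1-tz)^{-a}]$, and $t\rho(t)$ vanishes at $0$ and $1$.
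So \eqref{eq:Euler} and an integration by parts give
\begin{equation}\label{eq:fprime}
f'(z)=\int_0^1(1-tz)^{-a}m(t)\rho(t)\,dt,
\end{equation}
where
$$
m(t)=-\frac{t\rho'(t)}{\rho(t)}=1-b+(c-b-1)\frac t{1-t}
$$
is positive and strictly increasing on $(0,1)$.
The kernel $(1-tz)^{-a}$ is positive for $z<1$, and lies in the convex sector
$0<\arg w<\pi a$ for $z\in\uhp$. This proves the first assertion.

Now let $z=x+iy$ with $x>1$ and $y\to0^+$.
The kernel is dominated by $|1-tx|^{-a}$, whose singularity is integrable because $a<1$.
It tends to $|1-tx|^{-a}$ for $t<1/x$, and to $e^{i\pi a}|1-tx|^{-a}$ for $t>1/x$.
Splitting \eqref{eq:Euler} and \eqref{eq:fprime} at $t=1/x$, we obtain
$$
F(x)=p+e^{i\pi a}q,\qquad f'(x)=P+e^{i\pi a}Q
$$
with positive $p,q,P,Q$. As $m$ is strictly increasing, $P/p<m(1/x)<Q/q$.
Hence $\Im[f'(x)\overline{F(x)}]=(Qp-Pq)\sin\pi a>0$.
\end{proof}

\section{Proofs of the main results}

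The first proof is the concluding step of \cite{SWW}, repeated for completeness.

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $k\in\{1,2\}$ and $z\in\D$. Since $zF(z^2)$ is odd, we may assume $\Re z\ge0$ when $k=2$.
Then $|1-z^k|\ge|1-z|$, and Lemma \ref{lem:R} shows that
\begin{equation}\label{eq:split}
zF(z^k)-A(1-z^k)^{-\delta}=zR(z^k)-A(1-z)(1-z^k)^{-\delta}
\end{equation}
has modulus at most $|B|+A|1-z|^{1-\delta}<\varepsilon$.
Finally, $A(1-z^k)^{-\delta}\in S(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
Put $\Omega=f(\D)$, $\phi=\pi\delta/2$ and $\ell(w)=\Im[e^{-i\phi}(w-B)]$, so that
$S=\{w:\ell(w)<0,\ \ell(\bar w)<0\}$.
By \eqref{eq:split} and Lemma \ref{lem:R},
$$
f(z)=B+A(1-z)^{-\delta}+o(1)\qquad(z\to1,\ z\in\overline\D\setminus\{1\}).
$$
Outside any neighbourhood of $1$, the function $f$ is bounded on $\D$.
Hence $\limsup\ell(w)\le0$ as $w\to\infty$ in $\Omega$.
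As in \cite{SWW}, when $t\to0^+$ the point $w_t=f(e^{it})\in\partial\Omega$ tends to $\infty$
in the direction $e^{i\phi}$, and
$$
\ell(w_t)=-\frac{A\sin(\delta t/2)}{(2\sin(t/2))^\delta}+o(1)\to0.
$$
Since $\Omega$ is symmetric about the real axis, both sides of $S$ are asymptotes.

For $w\in\Omega$, the midpoint $(w+w_t)/2$ lies in $\Omega$ and tends to $\infty$,
while its image under $\ell$ tends to $\ell(w)/2$. Thus $\ell(w)\le0$.
As $\Omega$ is open and symmetric, $\Omega\subset S$.

A sector of opening at most $\pi\delta$ containing $\Omega$ has $w_t$ and $\bar w_t$ in its closure,
so its sides have the directions $e^{\pm i\phi}$. It is therefore of the form
$\{w:\ell(w)<\kappa_1,\ \ell(\bar w)<\kappa_2\}$.
Since $\ell(w_t)\to0$, we have $\kappa_1,\kappa_2\ge0$, and the sector contains $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The hypothesis gives $c\ge b+1+a(1-b)\ge b+1$.
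Assume first that $a<1$ and $c>b+1$.
Substituting $F=f/z$ into \eqref{eq:hde}, we find
\begin{equation}\label{eq:ode}
z(1-z)f''+[c-2-(a+b-1)z]f'=[c-2+(1-a)(1-b)z]F.
\end{equation}
By Lemma \ref{lem:Euler}, $f'(x)\ne0$ for $x>1$, so the boundary function
$\theta(x)=\arg f'(x)$ is smooth there.
Divide \eqref{eq:ode} by $f'$ and take imaginary parts:
\begin{equation}\label{eq:key}
\theta'(x)=\Im\frac{f''(x)}{f'(x)}
=\frac{c-2+(1-a)(1-b)x}{x(x-1)}\cdot\frac{\Im[f'(x)\overline{F(x)}]}{|f'(x)|^2}.
\end{equation}
The second factor is positive by Lemma \ref{lem:Euler}.
The numerator of the first is at least its value at $x=1$, which is $c-(1+a+b-ab)\ge0$.
Thus $\theta$ is non-decreasing, and Lemma \ref{lem:arg} with $h=f'$ gives $f'\ne0$ and \eqref{eq:order}.

If $a=1$ or $c=b+1$, apply this result to the parameters $(a-\eta,b,c+\eta)$ and let $\eta\to0^+$.
The corresponding functions converge to $f$ locally uniformly on $\Lambda$, by \eqref{eq:Euler}.
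Since $f'(0)=1$, Hurwitz's theorem shows that $f'$ has no zeros, and \eqref{eq:order} passes to the limit.

The left side of \eqref{eq:order} is thus positive. This is the classical criterion for $f$ to map
the disk $|z-z_0|<r$ univalently onto a convex domain \cite[\S2.5]{Duren}.
A half-plane is an increasing union of disks, so the same conclusion holds for half-planes in $\Lambda$.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $0<a\le b<1$ and $b+1<c<1+a+b-ab$. Then \eqref{eq:key} still holds, and its right side is negative for
$x>1$ close to $1$. So $\Im(f''/f')<0$ somewhere in $\uhp$.
On the other hand, by \cite[Thm.~1.6]{RSS}, universal convexity of $f$ is equivalent to
$1+zf''/(2f')=\int_0^1(1-tz)^{-1}d\mu(t)$ for a probability measure $\mu$,
and this forces $\Im(f''/f')\ge0$ on $\uhp$.
Hence $f$ is not universally convex for these parameters.
\end{rem}

\begin{thebibliography}{99}

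\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, Dover, New York, 1965.

\bibitem{AD} N. Aronszajn and W. F. Donoghue, \emph{On exponential representations of analytic functions in the upper half-plane with positive imaginary part}, J. Analyse Math. \textbf{5} (1956/57), 321--388.

\bibitem{BRS15} A. Bakan, S. Ruscheweyh and L. Salinas, \emph{Universal convexity and universal starlikeness of polylogarithms}, Proc. Amer. Math. Soc. \textbf{143} (2015), 717--729.

\bibitem{BRS20} A. Bakan, S. Ruscheweyh and L. Salinas, \emph{Universally starlike and Pick functions}, J. Anal. Math. \textbf{142} (2020), 539--586.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{DK} A. Dyachenko and D. Karp, \emph{Ratios of the Gauss hypergeometric functions with parameters shifted by integers}, arXiv:2103.13312 and arXiv:2108.03595.

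\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{He} B. He, \emph{Disproof of a conjecture of Ruscheweyh et al.\ on universal convexity of Ramanujan generating function}, arXiv:2611.07479.

\bibitem{Kus} R. K\"ustner, \emph{Mapping properties of hypergeometric functions and convolutions of starlike or convex functions of order $\alpha$}, Comput. Methods Funct. Theory \textbf{2} (2002), 597--610.

\bibitem{LP} J.-G. Liu and R. L. Pego, \emph{On generating functions of Hausdorff moment sequences}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8499--8518.

\bibitem{PV} S. Ponnusamy and M. Vuorinen, \emph{Univalence and convexity properties for Gaussian hypergeometric functions}, Rocky Mountain J. Math. \textbf{31} (2001), 327--353.

\bibitem{RSS} S. Ruscheweyh, L. Salinas and T. Sugawa, \emph{Completely monotone sequences and universally prestarlike functions}, Israel J. Math. \textbf{171} (2009), 285--304.

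\bibitem{SW} T. Sugawa and L.-M. Wang, \emph{Hausdorff moment sequences and hypergeometric functions}, arXiv:2411.04345.

\bibitem{SWW} T. Sugawa, L.-M. Wang and C. Wu, \emph{Universal convexity and range problems of shifted hypergeometric functions}, arXiv:2309.02934.

\bibitem{Wang} L.-M. Wang, \emph{On the order of convexity for the shifted hypergeometric functions}, arXiv:2007.15337.

\end{thebibliography}
\end{document}
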